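\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\df}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mel}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Regions of the threshold expansion at all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the hard, soft, potential and ultrasoft regions of Beneke and Smirnov give the complete expansion of two-point and on-shell vertex integrals at a two-particle threshold, for any number of loops and to all orders in the velocity.

For two-point integrals we allow arbitrary masses. If the lowest threshold involves $n$ massive particles, then $2n$ momentum modes suffice, independently of the loop number. For $n\ge 3$ some of them lie outside the classical list, and we construct graphs to which all of these contribute. The proof uses time orderings to remove the cancellations in the second Symanzik polynomial, and then classifies the scalings which do not give scaleless integrals.
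\end{abstract}

\section{Introduction}

Heavy particles which are produced close to their threshold move with a small velocity $v$. The corresponding Feynman integrals can rarely be computed exactly, and one expands them in a parameter $\delta$ of order $v^2$ which measures the distance to the threshold. Beneke and Smirnov (\cite{BS}) proposed to do this by giving each loop momentum $k=(k^0,\vec k)$ one of the scalings
\begin{equation}\label{eq:BS}
 \text{hard: }(1,1),\quad \text{soft: }(\delta^{1/2},\delta^{1/2}),\quad
 \text{potential: }(\delta,\delta^{1/2}),\quad \text{ultrasoft: }(\delta,\delta).
\end{equation}
In each such region one expands the integrand and integrates over the whole space, and then one adds the results. This prescription underlies the use of nonrelativistic effective field theories in dimensional regularization. It was found heuristically and checked against exact results, and Jantzen (\cite{Jantzen}) later justified it for the one-loop vertex. To our knowledge it has remained open whether the list \eqref{eq:BS} is complete at every loop order. There are other limits in which new modes keep appearing as loops are added (\cite{Ma24}).

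If the Symanzik polynomials have positive coefficients, the regions can be read off from the facets of a Newton polytope. This was discovered by Pak and Smirnov (\cite{PS}), studied further in \cite{SSS}, and derived from the Mellin transform by P\~oldaru (\cite{Poldaru}). For massless wide-angle scattering, Ma (\cite{Ma24}, \cite{Ma26}) classified these facets at all loop orders by means of minimal spanning trees. At a threshold, however, the potential regions come from cancellations between monomials and are not visible on the polytope (\cite{PS}). Such hidden regions can be searched for in a given graph by changes of variables (\cite{JSS}, \cite{GHJM}, \cite{Gardi}) or through critical points (\cite{Crit1}, \cite{Crit2}), but these methods treat one graph at a time.

We will show that \eqref{eq:BS} is complete for all two-point and on-shell vertex graphs at a two-particle threshold. For two-point graphs we can allow arbitrary masses. Suppose that the lowest threshold involves at most $n$ massive particles, and consider the hard mode together with
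\begin{equation}\label{eq:modes}
 \mathrm{s}_i:\ (\delta^{2^{-i}},\delta^{2^{-i}}),\quad 0\le i\le n-1,\qquad\qquad
 \mathrm{p}_i:\ (\delta^{2^{-i}},\delta^{2^{-i-1}}),\quad 0\le i\le n-2 .
\end{equation}
Our main result, Theorem \ref{thm:main}, says that the integral is the sum of the regions built from these $2n$ modes. Each region contributes the power of $\delta$ predicted by counting in momentum space, times a convergent power series in $\delta^{2^{1-n}}$. For $n=2$, the modes $\mathrm s_1,\mathrm p_0,\mathrm s_0$ are the soft, potential and ultrasoft ones.

Beneke and Smirnov expected their method to extend to thresholds with more particles. It does, but the list of modes has to grow: Theorem \ref{thm:sharp} gives, for every $n$, a nonvanishing region which uses all the modes \eqref{eq:modes}. The mechanism is easy to describe. A soft exchange changes the energy of the heavy particles by $\delta^{1/2}$, and at this energy two of them can rescatter with momenta $\delta^{1/4}$. They are then so close to each other that the soft exchange is scaleless, unless there is a third particle further away. A similar intermediate momentum scale is produced in quarkonium by $\Lambda_{QCD}$ (\cite{BPSV}).

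For the proof we keep the times of the vertices as integration variables. Once they are ordered, a substitution on each massive edge makes the exponent at threshold free of subtractions. We can then use sector decomposition along a fan (\cite{KU}, \cite{Schultka}). In Section \ref{sec:mellin} we show that only rigid scalings contribute to integrals of this kind. Section \ref{sec:feynman} states the main theorem and constructs the time-ordered representation. In Section \ref{sec:rigid} we classify the rigid scalings. The essential point is that each new energy scale requires a group of heavy particles to split in two. In Section \ref{sec:expansion} we show that scalings without a momentum space interpretation cancel between the time orderings, and we construct the examples.

Our region integrals are defined in the time-ordered parametric representation, where no prescription for pinched poles is needed. We do not treat higher thresholds or graphs with four external legs.

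\section{Mellin transforms and asymptotic expansions}\label{sec:mellin}

Mellin transforms of positive polynomials were studied in \cite{NP} and \cite{BFP}, and their residues were identified with region integrals in \cite{Poldaru}. We need a version which allows square roots and exponentials, and in which some exponents are not generic. We write $\R_+=(0,\infty)$, and $\lesssim$, $\asymp$ for estimates up to positive constants. Parameters are \emph{generic} if they avoid a countable union of affine hyperplanes.

\paragraph{Sectors.}
A function of $(x,\delta)\in\R_+^N\times(0,1]$ is \emph{subtraction-free} if it is built from the coordinates and positive constants by sums, products and rational powers. Its degree with respect to $(r,h)\in\R^N\times[0,\infty)$ is defined by
\[
 g(\kappa^{-r}x,\kappa^h\delta)\asymp\kappa^{-\deg g},\qquad \kappa\to0 .
\]
This is a rational piecewise linear function of $(r,h)$. A simplicial cone with rational generators $(r^i,h^i)$, $0\le i\le N$, defines the \emph{sector}
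\[
 x=\prod_i y_i^{-r^i},\qquad \delta=\prod_i y_i^{h^i},\qquad y\in(0,1]^{N+1}.
\]
The sectors of a simplicial fan with support $\R^N\times[0,\infty)$ cover $\R_+^N\times(0,1]$ and overlap in measure zero. We write $\deg_i$ for the degree with respect to $(r^i,h^i)$. A \emph{unit} is a smooth positive function on the closed cube $[0,1]^{N+1}$.

\begin{lem}\label{lem:fan}
Given finitely many subtraction-free functions, we can choose the fan and its generators such that, in every sector, each of these functions $g$ is a unit times $\prod_i y_i^{-\deg_i g}$, where the $\deg_i g$ are integers which are all $\ge0$ or all $\le0$. The fan can be required to contain a given rational ray.
\end{lem}

\begin{proof}
Add the coordinates, the constant $1$ and all subexpressions to the list. Choose the fan so that all degrees are linear on each cone and no difference of two degrees changes sign on a cone. Rescale the generators to make the degrees integral. The asserted form passes to products and powers. It passes to sums because one of the two monomials divides the other.
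\end{proof}

\paragraph{Scaleless integrals.}
In the same way, a complete simplicial fan in $\R^N$ decomposes $\R_+^N$ into sectors. We call a function $H(x)$ \emph{tame} if, for some such fan, it is given in each sector by a finite sum of expressions $y^\ell\varphi(y)$, with $\ell\in\mathbb C^N$ and $\varphi$ smooth on the closed cube. The integral of $x^sH\,\df x/x$ over one sector converges for $s$ in a nonempty open set, and Taylor expansion of $\varphi$ continues it meromorphically to $\mathbb C^N$. We denote the sum over all sectors by $\Mel H(s)$. Passing to a common refinement shows that $\Mel H$ does not depend on the fan and is linear in $H$. This observation and the following argument were used for scaleless graphs in \cite[Section 4]{Schultka}.

\begin{lem}\label{lem:scaleless}
Let $0\ne r'\in\Q^N$. If a tame function $H$ is a finite sum of functions which are homogeneous under $x\mapsto\kappa^{r'}x$, then $\Mel H=0$.
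\end{lem}

\begin{proof}
The homogeneous components are obtained from $H$ by applying polynomials in $\sum_i r'_ix_i\partial_i$, so they are tame. After a monomial change of coordinates we can therefore assume $H=x_1^\mu H(1,x_2,\dots,x_N)$. Refining the fan along the hyperplane $r_1=0$ shows that the second factor is tame in $N-1$ variables. Take the product of a fan for this factor with the two half-lines. The sectors $x_1\le1$ and $x_1\ge1$ then contribute the opposite factors $\pm(s_1+\mu)^{-1}$.
\end{proof}

\paragraph{Expansion by regions.}
Fix a finite list $\mathcal B$ of subtraction-free functions. A \emph{term} is a positive constant times a product of rational powers of coordinates and members of $\mathcal B$. We assume that each member of $\mathcal B$ is a sum of terms which only involve earlier members. We consider integrals
\begin{equation}\label{eq:J}
 J(\delta)=\int_{\R_+^N}F\,\frac{\df x}{x},\qquad F=e^{-W}\prod_j g_j^{c_j(p)},\qquad W=\sum_l\pm w_l\ \gtrsim\ \sum_l w_l ,
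\end{equation}
where $g_j,w_l$ are terms and the $c_j$ are affine functions, with real coefficients, of complex parameters $p$.

Apply Lemma \ref{lem:fan} to $\mathcal B$, the $g_j$, the $w_l$ and $w=\sum_l w_l$. Each $w_l/w$ is smooth on the closed cube, so $W/w$ is a unit. Hence in each sector
\begin{equation}\label{eq:chart}
 F=\varphi(y,p)\prod_i y_i^{\ell_i(p)},\qquad \ell_i=-\sum_j c_j\deg_i g_j,
\end{equation}
where $\varphi$ is smooth on the closed cube and entire in $p$. If $\deg_i w>0$, then $\varphi$ vanishes to infinite order on the face $y_i=0$. Otherwise it is positive in the interior of this face for real $p$.

\begin{defin}
A \emph{weight} is a vector $r\in\Q^N$, and degrees at $r$ are taken with respect to $(r,1)$. The weight is \emph{admissible} if $\deg w\le0$. A \emph{deformation} of $r$ is a vector $0\ne r'\in\Q^N$ such that, for $\eta$ near $0$, the weight $r+\eta r'$ is admissible and the degree of every member of $\mathcal B$ at $r+\eta r'$ is affine in $\eta$. An admissible weight without deformations is \emph{rigid}.
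\end{defin}

\begin{lem}\label{lem:coeff}
For an admissible weight $r$ there is an expansion
\[
 F(\delta^{-r}x,\delta)\sim\sum_\nu\delta^\nu F_{r,\nu}(x),\qquad \delta\to0,
\]
with tame coefficients. The exponents form an arithmetic progression with rational step, starting at $\nu_r=-\sum_jc_j\deg g_j$. If $r$ is not rigid, then $\Mel F_{r,\nu}=0$ for all $\nu$.
\end{lem}

\begin{proof}
Choose the fan so that it contains the ray through $(r,1)$, and consider a sector with $(r^0,h^0)=h^0(r,1)$. The rescaled variables $\delta^rx=\prod_{i\ge1}y_i^{-(r^i-h^ir)}$ do not involve $y_0$. As the sector varies, the cones spanned by the $r^i-h^ir$ form a complete fan in $\R^N$. Expanding \eqref{eq:chart} in $y_0=(\delta\prod_{i\ge1}y_i^{-h^i})^{1/h^0}$ gives the expansion, with coefficients which are tame for this fan.

Let $r'$ be a deformation. We claim that every term has the following property. Its leading coefficient is positive and $r'$-homogeneous, of degree equal to the slope in $\eta$ of the degree of the term, and its other coefficients are finite sums of $r'$-homogeneous functions. This holds for the coordinates and passes to products and powers. It passes to a member of $\mathcal B$, since a maximum of affine functions is affine near $0$ only if those which attain it at $0$ have the same slope. The claim follows by induction.

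If $\deg w_l=0$, the slope vanishes, because $r+\eta r'$ is admissible for both signs of $\eta$. So the limit of $W$ is invariant under $x\mapsto\kappa^{r'}x$. Expanding the powers and the exponential now shows that each $F_{r,\nu}$ is a finite sum of homogeneous functions, and Lemma \ref{lem:scaleless} applies.
\end{proof}

\begin{thm}\label{thm:general}
Suppose that \eqref{eq:J} converges, locally uniformly in $\delta$, for $p$ in a nonempty open set $\Omega$ of real parameters. Suppose also that $\nu_r-\nu_{\tilde r}$ is a nonconstant function of $p$ for distinct rigid weights $r,\tilde r$. Then there are finitely many rigid weights, $J(\delta)$ extends meromorphically in $p$ for $\delta\le\frac12$, and for generic $p$
\[
 J(\delta)\sim\sum_{r\text{ rigid}}\ \sum_\nu\delta^\nu\,\Mel F_{r,\nu}(0),\qquad \delta\to0 .
\]
In particular, these $\Mel F_{r,\nu}(s)$ are regular at $s=0$ for generic $p$.
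\end{thm}

\begin{proof}
Fix a fan as in \eqref{eq:chart}. An admissible weight in the relative interior of a cone of dimension at least two can be deformed inside that cone. So the rigid weights lie on rays of the fan and are finite in number.

Let $\chi(\delta)$ be smooth, equal to $1$ for $\delta\le\frac12$ and zero near $1$. Let $\mathcal J(s,\zeta,p)$ be the sum over all sectors of the continued integrals of $\chi\,x^s\delta^\zeta F\,\frac{\df x}{x}\frac{\df\delta}{\delta}$. By Taylor expansion it has at most simple poles, along the hyperplanes
\begin{equation}\label{eq:poles}
 \ell_i(p)-\langle s,r^i\rangle+h^i\zeta\in-\mathbb Z_{\ge0},\qquad \deg_iw\le0 .
\end{equation}

If $h^i=0$ in \eqref{eq:poles}, the interior of the face $y_i=0$ lies over $\delta>0$, so convergence forces $\ell_i>0$ on $\Omega$. These hyperplanes therefore do not meet $s=0$ for generic $p$. It also follows that $\mathcal J(0,\zeta,p)$ is the ordinary Mellin transform of $\chi J$ when $p\in\Omega$ and $\operatorname{Re}\zeta$ is large.

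The other hyperplanes have the form $\zeta=\langle s,r\rangle-\nu$ for an admissible weight $r$, and different $r$ give different hyperplanes. Use the coordinates from the proof of Lemma \ref{lem:coeff}. The integral over $y_0$ contributes the residue $1/h^0$, which cancels a factor $h^0$ in the Jacobian. What remains is the sector integral of $x^sF_{r,\nu}$. So the residue of $\mathcal J$ in $\zeta$ is $\Mel F_{r,\nu}(s)$, and by Lemma \ref{lem:coeff} there is no pole unless $r$ is rigid. For $s=0$ and generic $p$, the hypothesis on the $\nu_r$ keeps the remaining poles apart. Hence $\mathcal J(0,\zeta,p)$ has at most simple poles at $\zeta=-\nu$, with residues $\Mel F_{r,\nu}(0)$.

Taylor's formula with remainder shows that each sector integral is bounded in vertical strips for large $|\operatorname{Im}\zeta|$. The function $(\delta\partial_\delta)^k(\chi F)$ again has the form \eqref{eq:chart} and vanishes to infinite order on the same faces. So $\zeta^k\mathcal J(0,\zeta,p)$ is bounded as well, for every $k$. For large $c$, the inversion formula
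\[
 \chi(\delta)J(\delta)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=c}\delta^{-\zeta}\mathcal J(0,\zeta,p)\,\df\zeta
\]
now gives the continuation in $p$. Moving the contour to the left gives the expansion.
\end{proof}

\begin{remark}\label{rem:logs}
After multiplication by the linear forms in \eqref{eq:poles} with $h^i=0$ which vanish at a given parameter $p_0$, the contour can be moved uniformly for $p$ near $p_0$. The expansion at special parameters is therefore obtained from the generic one by Laurent expansion in $p$. Coinciding exponents then produce powers of $\log\delta$.
\end{remark}

\section{Feynman integrals near threshold}\label{sec:feynman}

\paragraph{Kinematics.}
Let $G$ be a connected graph without self-loops, with edge set $E$ and masses $m_e\ge0$. We consider two situations.
\begin{enumerate}
\item[(I)] \emph{Two-point graphs.} A momentum $q$ enters at a vertex $A$ and leaves at $B$. The threshold $M$ is the least total mass of a cut separating $A$ from $B$, and we assume $M>0$. Let $n$ be the largest number of massive edges in a cut of mass $M$. By the max-flow min-cut theorem there is a flow $f$ of strength $M$ from $A$ to $B$ with $|f_e|\le m_e$. We take $f$ to be a positive combination of paths from $A$ to $B$ which follow its direction, and call these paths \emph{lines}. Put $f^-=0$ and $q_-^2=0$.
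\item[(II)] \emph{Vertex graphs.} The momentum $q=p_1+p_2$ enters at $A$, and $p_i$ leaves at $B_i$ with $p_i^2=M_i^2>0$. There are paths $L_i$ from $A$ to $B_i$, the \emph{lines}, which have only $A$ in common. The edges of $L_i$ have mass $M_i$, and all other masses are arbitrary. Put $M=M_1+M_2$, $n=2$ and $q_-^2=(M_1-M_2)^2$. Let $f$ be the flow of strength $M_i$ along $L_i$, and let $f^-$ be obtained by reversing $f$ on $L_2$.
\end{enumerate}
An edge is \emph{saturated} if $|f_e|=m_e>0$. The expansion parameter is
\[
 \delta=\frac{M^2-q^2}{q^2-q_-^2}.
\]

\paragraph{Parametric representation.}
Let $\psi=\sum_T\prod_{e\notin T}\alpha_e$ be the first Symanzik polynomial. Orient the edges. For a real function $t$ on the vertices, let $t_e$ be its increment along $e$. For a flow $g$ put
\begin{equation}\label{eq:V}
 V_g(\alpha)=\min_t\sum_e\Big(\frac{t_e^2}{4\alpha_e}+m_e^2\alpha_e-g_et_e\Big)
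 =\sum_e(m_e^2-g_e^2)\alpha_e+\|\pi g\|^2 .
\end{equation}
Here $\|g\|^2=\sum_e\alpha_eg_e^2$, and $\pi$ is the orthogonal projection onto the cycle space $H_1(G,\R)$ for this norm. The equality holds because the vectors $(t_e/2\alpha_e)$ form the orthogonal complement of the cycle space.

The function $V_g$ is the usual ratio of the second and first Symanzik polynomials, for external momenta at rest whose energies are the sources of $g$. So $V_+=V_f$ and $V_-=V_{f^-}$ are the values of this ratio at $q^2=M^2$ and $q^2=q_-^2$. Both are nonnegative. The ratio is affine in $q^2$, so in general it equals $V/(1+\delta)$ with $V=V_++\delta V_-$. The Feynman integral with propagator powers $\lambda_e$ in dimension $D$ is therefore $(1+\delta)^\omega\prod_e\Gamma(\lambda_e)^{-1}$ times
\begin{equation}\label{eq:I}
 I_G(\lambda,D;\delta)=\int_{\R_+^E}\alpha^\lambda\,\psi^{-D/2}e^{-V_+-\delta V_-}\frac{\df\alpha}{\alpha},
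\end{equation}
where $\omega=\sum_e\lambda_e-\frac D2\dim H_1(G,\R)$. We assume throughout that \eqref{eq:I} converges for $\delta>0$ on a nonempty open set of real $(\lambda,D)$. This only excludes scaleless integrals, see Remark \ref{rem:convergence}. In particular, $G$ has no massless bridge.

\paragraph{Regions.}
We record a mode $(k^0,\vec k)\sim(\delta^\eps,\delta^{a/2})$ by the pair $(\eps,a)$. For a spanning tree $T$ and $e\in T$, let $Z_e$ be the set of edges outside $T$ whose fundamental circuit contains $e$.

\begin{defin}\label{def:region}
Choose a spanning tree $T$ and a mode $(\eps_e,a_e)$ for each $e\notin T$. Every edge may be hard, a massless edge may have one of the modes $\mathrm s_0,\dots,\mathrm s_{n-1}$, and a saturated edge one of the modes $\mathrm p_0,\dots,\mathrm p_{n-2}$. For $e\in T$ put $a_e=\bar a_e$, where
\begin{equation}\label{eq:tree}
 \bar a_e=\begin{cases}
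 \min\{a_{e'}\mid e'\in Z_e\}, & e\text{ massless},\\
 \min(\{1\}\cup\{\eps_{e'}\mid e'\in Z_e\}), & e\text{ saturated},\\
 0,&\text{otherwise}.
 \end{cases}
\end{equation}
A vector $a\in\Q^E$ obtained in this way is a \emph{region}. Its \emph{order} is
\begin{equation}\label{eq:rho}
 \rho_a=\sum_{e\notin T}\Big(\eps_e+\frac{D-1}{2}a_e\Big)-\sum_{e\in E}\lambda_ea_e .
\end{equation}
\end{defin}

This is the power counting of \cite{BS}. If the external energy is routed along $f$ and the loop momenta through the edges $e\notin T$ have the chosen modes, then the denominator of each edge $e$ has size $\delta^{a_e}$. The first sum in \eqref{eq:rho} comes from the measure. For all edges we write
\begin{equation}\label{eq:level}
 \eps_e=a_e\quad(e\text{ massive}),\qquad \eps_e=a_e/2\quad(e\text{ massless}).
\end{equation}
By \eqref{eq:tree}, $T$ is a minimal spanning tree for both $a$ and $\eps$, so $\rho_a$ only depends on $a$.

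\begin{thm}\label{thm:main}
In both cases {\rm(I)} and {\rm(II)}, and for generic $(\lambda,D)$, we have
\[
 I_G(\lambda,D;\delta)=\sum_{a\text{ region}}\delta^{\rho_a}\sum_{k=0}^\infty C_{a,k}(\lambda,D)\,\delta^{k/2^{n-1}}
\]
for small $\delta>0$, with convergent series and meromorphic coefficients. The contribution of $a$ is obtained by expanding the time-ordered integrands \eqref{eq:F} in the scaling $\alpha_e\sim\delta^{-a_e}$ and integrating term by term, as in Theorem \ref{thm:general}. In particular, for $n=2$ only hard, soft, potential and ultrasoft loop momenta contribute.
\end{thm}

Since the series converge, they also describe the analytic continuation to $\delta<0$, above the threshold. Integer propagator powers are covered by Remark \ref{rem:logs}. The proof will be completed in Section \ref{sec:expansion}. We first bring $I_G$ into the form \eqref{eq:J}.

\paragraph{Ears.}
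In case (II), let $L=L_1\cup L_2$, which is a path from $B_2$ to $B_1$. An \emph{ear} is a path $U$ with no edge in $L$ which meets $L$ exactly in its two distinct endpoints. Its \emph{base} $\bar U$ is the part of $L$ between these endpoints. Write $\alpha(U)=\sum_{e\in U}\alpha_e$ and put
\[
 R=\sum_em_e^2\alpha_e\quad\text{in case (I)},\qquad
 R=\sum_{e\notin L}m_e^2\alpha_e+\sum_U\frac{\alpha(\bar U)^2}{\alpha(\bar U)+\alpha(U)}\quad\text{in case (II)}.
\]

\begin{lem}\label{lem:ears}
On $\R_+^E$ we have $V_+\lesssim R\asymp V_-$. Every monomial of the polynomials $\psi V_\pm$ is $\lesssim\psi R$.
\end{lem}

\begin{proof}
In case (I) we have $V_+\le V_-=R$. Consider case (II). The flow $f^-$ runs along $L$ in one direction. Projecting it onto the circuit $U\cup\bar U$ therefore gives $\|\pi f^-\|^2\gtrsim\alpha(\bar U)^2/(\alpha(\bar U)+\alpha(U))$, and so $V_-\gtrsim R$.

Conversely, write a cycle $\gamma$ as a positive combination of at most $|E|$ circuits which follow its direction. Suppose one of them has coefficient $\kappa$ and contains $e\in L$. The rest of this circuit connects the two parts of $L\setminus e$, so it contains an ear $U$ with $e\in\bar U$. Then $\kappa^2(\alpha_e+\alpha(U))\le\|\gamma\|^2$, and
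\[
 \kappa\alpha_e\le\frac{\|\gamma\|\,\alpha_e}{\sqrt{\alpha_e+\alpha(U)}}\le\frac{\|\gamma\|\,\alpha(\bar U)}{\sqrt{\alpha(\bar U)+\alpha(U)}}\le\|\gamma\|\sqrt R .
\]
Hence $\sum_{e\in L}\alpha_e|\gamma_e|\lesssim\|\gamma\|\sqrt R$, which gives $V_\pm\lesssim R$.

Finally, each monomial of a polynomial $P$ is a finite linear combination of functions $P(c\alpha)$ with $c\in\R_+^E$, and such a rescaling changes $\psi R$ by a bounded factor.
\end{proof}

\begin{remark}\label{rem:convergence}
For fixed $\delta$, the lemma compares $\psi V$ with a polynomial with positive coefficients. By \cite{NP}, \cite{BFP} and \cite[Section 3]{Schultka}, our convergence assumption then fails only if the Newton polytope of $\psi\cdot\psi V$ has dimension less than $|E|-1$. This is the usual criterion for a scaleless integral. In case (I), the assumption holds if every block of $G$ contains a massive edge (\cite{Speer}, \cite[Section 4]{Schultka}).
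\end{remark}

\paragraph{Time orderings.}
Let $S$ be the sum which is minimized in \eqref{eq:V} for $g=f$, and fix $t(A)=0$. By the matrix-tree theorem, the Gaussian integral over the other times is
\begin{equation}\label{eq:gauss}
 \int e^{-S}\,\df t=\mathrm{const}\cdot\Big(\frac{\prod_e\alpha_e}{\psi}\Big)^{1/2}e^{-V_+}.
\end{equation}
We split this integral according to the order of the times. Fix an ordering and orient all edges forwards in time. The intervals between consecutive vertices are the \emph{gaps}, and $\tau_j>0$ is the length of the gap $j$. Then $t_e$ is the sum of the $\tau_j$ over the gaps crossed by $e$. Put
\[
 \mu_j=\sum_{e\text{ crosses }j}(m_e-f_e)\ge0 .
\]
We call $j$ \emph{open} if $\mu_j=0$, and \emph{closed} otherwise.

\begin{lem}\label{lem:open}
A line crosses an open gap only forwards, and hence at most once. The massive edges which cross an open gap are saturated and lie on lines, and there are at most $n$ of them.
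\end{lem}

\begin{proof}
All edges across an open gap have $f_e=m_e$. This gives everything except the bound in case (I). There, if a massive edge crosses the gap, the net flow across it is positive. So the gap separates $A$ from $B$ and is a cut of mass $M$.
\end{proof}

On each massive edge we make the classical Cauchy--Schl\"omilch substitution
\[
 \alpha_e=\frac{t_e}{2m_e}\Big(\frac{z_e}2+\sqrt{1+z_e^2/4}\Big)^{2\sigma_e},\qquad z_e>0,\quad \sigma_e=\pm1 .
\]
It turns $S$ into
\begin{equation}\label{eq:S}
 S=\sum_{m_e>0}\frac{m_e}2t_ez_e^2+\sum_{m_e=0}\frac{t_e^2}{4\alpha_e}+\sum_j\mu_j\tau_j .
\end{equation}
A \emph{chamber} is an ordering of the vertices together with a choice of the signs $\sigma_e$. Its coordinates $x$ are the $\tau_j$, the $z_e$ of the massive edges and the $\alpha_e$ of the massless edges.

\begin{prop}\label{prop:chambers}
Up to a positive constant, $I_G$ is the sum over all chambers of integrals of the form \eqref{eq:J}, with $p=(\lambda,D)$ and
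\begin{equation}\label{eq:F}
 F=\prod_j\tau_j\prod_e\alpha_e^{\lambda_e-1/2}\prod_{m_e>0}\frac{z_e}{\sqrt{1+z_e^2/4}}\ \psi^{-(D-1)/2}\,e^{-S-\delta V_-}.
\end{equation}
The list $\mathcal B$ consists of $t_e$, $1+z_e^2/4$ and $z_e/2+\sqrt{1+z_e^2/4}$ for the massive edges, followed by $\psi$.
\end{prop}

\begin{proof}
Insert \eqref{eq:gauss} into \eqref{eq:I} and use $|\df\alpha_e/\alpha_e|=\df z_e/\sqrt{1+z_e^2/4}$. After the squares $t_e^2$ of the massless edges are multiplied out, $S$ is a sum of terms. Expanding the polynomial $\psi V_-$ writes $\delta V_-$ as a signed sum of terms. By Lemma \ref{lem:ears} it is comparable to the sum of their absolute values.
\end{proof}

\section{Rigid weights}\label{sec:rigid}

In this section we fix a chamber and a rigid weight $r$. We derive restrictions on $r$ by writing down vectors which would otherwise be deformations.

\paragraph{Levels.}
Put $b_j=\deg\tau_j$, $c_e=\deg z_e$ and $a_e=\deg\alpha_e$. Let $b(e)=\deg t_e$, which is the largest $b_j$ among the gaps crossed by $e$. For a massive edge we have $a_e=b(e)+2\sigma_e\max(c_e,0)$. By \eqref{eq:S} and Lemma \ref{lem:ears}, admissibility means that
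\begin{equation}\label{eq:adm}
 b(e)+2c_e\le0\quad(m_e>0),\qquad 2b(e)\le a_e\quad(m_e=0),\qquad b_j\le0\quad(j\text{ closed}),
\end{equation}
and that $\deg R\le1$. In case (II), the last condition includes for each ear the inequality
\begin{equation}\label{eq:ear}
 2h-\max(h,l)\le1,\qquad h=\max_{e\in\bar U}a_e,\quad l=\max_{e\in U}a_e .
\end{equation}

Let $G_{\le y}$ and $G_{<y}$ be the spanning subgraphs formed by the edges with $a_e\le y$ and $a_e<y$. Let $G_y$ be obtained from $G_{\le y}$ by contracting each component of $G_{<y}$ to a point. The leading monomials of $\psi$ come from the minimal spanning trees, which are the trees inducing a maximal forest in every $G_y$. This is the face structure of the Newton polytope of $\psi$ as a generalized permutahedron, see \cite{Schultka}. Any two maximal forests are related by exchanges along circuits. So $\deg\psi$ is affine along $a+\eta a'$ whenever $a'$ is constant on each circuit of each $G_y$.

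\begin{lem}\label{lem:levels}
All $a_e$ and $b_j$ are nonnegative. For massive edges, $a_e=b(e)=-2c_e$. With the notation \eqref{eq:level}, we have $b_j=0$ if $j$ is closed, and $b_j=\min\{\eps_e\mid e\text{ crosses }j\}$ if $j$ is open. In particular, $r$ is determined by $a$.
\end{lem}

\begin{proof}
Multiply the negative $b_j$, the positive $c_e$ and the negative $a_e$ of massless edges by $1+\eta$. If $c_e>0$, then \eqref{eq:adm} gives $b(e)<0$ and $a_e\le0$. It follows that, on all edges, the negative $a_e$ are multiplied by $1+\eta$ and the others are unchanged. So the degrees of the members of $\mathcal B$ are affine in $\eta$, and \eqref{eq:adm} is preserved. Each summand of $R$ keeps its degree or stays of nonpositive degree. By rigidity nothing has moved, so $a,b\ge0$ and $c\le0$.

If $b(e)+2c_e<0$, we could vary $c_e$ alone. If $j$ is open and $b_j<\eps_e$ for all edges which cross it, we could vary $b_j$ alone.
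\end{proof}

We call $b_j$ and $\eps_e$ the \emph{levels} of gaps and edges. An edge never crosses a gap of higher level than its own, and a massive edge always crosses a gap of its own level. Gaps of positive level are open, so massive edges of positive level are saturated and lie on lines.

A \emph{motion} assigns rational velocities $b'_j$ and $\eps'_e$ to the gaps and edges, equal to zero on level $0$, such that:
\begin{enumerate}
\item[(M1)] $b'_j=\eps'_e$ whenever $e$ crosses $j$ and $b_j=\eps_e$;
\item[(M2)] the vector $a'$ which corresponds to $\eps'$ under \eqref{eq:level} is constant on each circuit of each $G_y$;
\item[(M3)] $\deg R\le1$ at $a+\eta a'$ for $\eta$ near $0$.
\end{enumerate}
With $c'_e=-\eps'_e/2$, a nonzero motion is a deformation. Hence \emph{every motion is zero}. We say that an edge \emph{moves} or \emph{rests} according as its velocity is nonzero or zero.

\paragraph{The outgoing particles.}
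In a vertex graph, admissibility does not prevent the two outgoing particles from interacting at arbitrarily late times. We show that such scalings are not rigid.

\begin{prop}\label{prop:late}
All massive edges have level at most $1$.
\end{prop}

\begin{proof}
In case (I) this is the condition $\deg R\le1$. Suppose it fails in case (II), and let $j_0$ be the earliest gap of level $>1$ which is crossed by a massive edge. By Lemma \ref{lem:open}, $A$ lies before $j_0$. We first show:
\begin{enumerate}
\item[($*$)] Suppose a circuit in $G_{\le y}$ crosses a gap $j\ge j_0$ with $b_j>y/2$. Then it crosses $j$ exactly twice, once on each line. The initial segments of both lines, up to and including these two edges, lie in $G_{<y}$.
\end{enumerate}
A massless edge across $j$ has $a_e\ge2b_j>y$, so the first claim follows from Lemma \ref{lem:open}. The part of the circuit after $j$ avoids $A$ and connects $L_1$ to $L_2$. It therefore contains an ear from $L_1$ to $L_2$, whose base contains both initial segments. These segments cross $j_0$, so $h>1$. Now \eqref{eq:ear} gives $y\ge l\ge2h-1>h$, which proves ($*$).

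Give velocity $1$ to all gaps and edges of level $>1$, and to all gaps and edges of positive level which lie after $j_0$. Let the others rest. Since edges of level $\le1$ do not cross $j_0$, (M1) holds. A moving massive edge $e$ crosses a gap $j\ge j_0$ with $b_j=a_e$. By ($*$) it lies on no circuit of $G_{\le a_e}$.

To check (M2), consider a circuit of $G_y$. Its moving edges are massless and have $a'_e=2$. Suppose it has both moving and resting edges. Then $0<y\le2$, the moving edges lie after $j_0$, and the resting edges lie before $j_0$. Lift it to a circuit of $G_{\le y}$ which meets each component of $G_{<y}$ in at most one path. By ($*$), its two edges across $j_0$ belong to the same such path. The rest of the circuit is connected, contains all its edges with $a_e=y$, and does not cross $j_0$. This is a contradiction.

For (M3) we only need to consider ears with equality in \eqref{eq:ear}, since massive edges outside $L$ have level $0$. If $l\le h$, then $h=1$ and $U\cup\bar U$ is a circuit of $G_{\le1}$. The edges of level $1$ in $\bar U$ therefore rest, so $h$ stays equal to $1$ and \eqref{eq:ear} is preserved. If $l>h$, then $l=2h-1$ and $h>1$. The base crosses a gap $j\ge j_0$ of level $h>l/2$. By ($*$) it does so on both lines, and $U$ lies after $j$. The edges of $U$ with $a_e=l$ are massless and move. So $h$ has velocity $1$ and $l$ has velocity $2$, and $2h-l$ is constant.

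We have constructed a nonzero motion, which is impossible.
\end{proof}

Since $R\lesssim\sum_em_e^2\alpha_e$, condition (M3) now holds whenever the massive edges of level $1$ rest.

\begin{col}\label{col:dyadic}
All nonzero levels belong to $\{1,\frac12,\frac14,\dots\}$.
\end{col}

\begin{proof}
Give each gap or edge whose level is not in this set a velocity equal to its level, and let the others rest. Then (M1) and (M3) hold. If $G_y$ contains a massive edge, then $y\le1$, so $y$ belongs to the set if and only if $y/2$ does. Hence $a'$ is constant on each $G_y$, and we have a motion.
\end{proof}

\paragraph{Windows and clusters.}
For $y\ge0$, the gaps of level $>y$ divide the vertices into consecutive sets, which we call \emph{$y$-windows}. The components of $G_{\le y}$ are the \emph{$y$-clusters}. Vertices in one window are close in time, and vertices in one cluster are close in space as well. Since $\eps_e\le a_e$, each $y$-cluster lies in a $y$-window. A massive edge has both ends in one $y$-window if and only if its level is at most $y$. By Lemma \ref{lem:open}, a line cannot leave a window and return to it. So a line meets at most one $y$-cluster in each $y$-window.

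\begin{lem}\label{lem:split}
Let $y=2^{-i}$ with $i\ge1$, and let $X$ be a $y$-window which contains an edge of level in $(0,y]$. Then $X$ contains two distinct $y$-clusters which lie in the same $2y$-cluster, and each of which is incident to a massive edge of level $2y$.
\end{lem}

\begin{proof}
Give the gaps and edges of level $\le y$ inside $X$ a velocity equal to their level, and let the others rest. This assignment is nonzero and satisfies (M1) and (M3), so (M2) must fail on a circuit of some $G_{y'}$. For $y'\le y$ the circuit lies in a single $y$-cluster, and $a'$ is constant on it. For $y'>2y$ all its edges rest. By Corollary \ref{col:dyadic} we must have $y'=2y$.

The vertices of $G_{2y}$ are the $y$-clusters, and its moving edges are its massless edges with an end in $X$. These have both ends in $X$. Our circuit has both moving and resting edges. A maximal path of moving edges in it ends in two distinct clusters in $X$, and the next edge at either end is massive.
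\end{proof}

\begin{thm}\label{thm:depth}
If an edge $e$ has level $2^{-k}$, then $k\le n-1$. If in addition $e$ is massive and lies on a circuit of $G_{\le a_e}$, then $k\le n-2$.
\end{thm}

\begin{proof}
For $0\le i\le k$, let $X_i$ be the $2^{-i}$-window containing $e$. We choose an open gap $j$ which is crossed by a massive edge, and which lies inside $X_k$ or bounds it. For the second claim we take a gap of level $2^{-k}$ crossed by $e$. For the first claim we can assume $k\ge1$, and then Lemma \ref{lem:split} provides a massive edge across a bounding gap of $X_k$.

Group together the lines which cross $j$ along the same edge, and call these groups \emph{particles}. A line which does not cross $j$, which can only happen in case (II), is a particle by itself. There are at most $n$ particles. Suppose a line crosses $j$ and meets $X_i$. Its edge across $j$ has an end in $X_i$, since otherwise this edge would cross both bounding gaps and the line would miss $X_i$. It follows that each particle meets at most one $2^{-i}$-cluster in $X_i$.

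For $i\ge1$, let $\Pi_i$ be the partition of the particles in which two of them share a block if they meet the same $2^{-i}$-cluster in $X_i$. Let $\Pi_0$ have a single block. Then $\Pi_i$ refines $\Pi_{i-1}$. The two clusters of Lemma \ref{lem:split} are met by lines, so the refinement is strict. Hence $\Pi_k$ has at least $k+1$ blocks, and $k+1\le n$.

In the situation of the second claim, the circuit crosses $j$ along another edge $e'$. It satisfies $\eps_{e'}\ge b_j\ge a_{e'}$ with $b_j>0$, so it is massive. The edges $e$ and $e'$ give two particles in the same block of $\Pi_k$, and so $k+2\le n$.
\end{proof}

\section{The threshold expansion}\label{sec:expansion}

\paragraph{Power counting.}
Let $\mathcal A$ be the finite set of vectors $a$ which come from a rigid weight in some chamber. For $a\in\mathcal A$, Corollary \ref{col:dyadic} shows that any two of the pairs $(\eps_e,a_e)$ are comparable componentwise. Let $T$ be a minimal spanning tree for this order. An edge $e\notin T$ lies on a circuit of $G_{\le a_e}$. By Theorem \ref{thm:depth} it therefore has one of the modes allowed in Definition \ref{def:region}. We define $\bar a_e$ and $\rho_a$ by \eqref{eq:tree} and \eqref{eq:rho}. Then $a_e\le\bar a_e$ for all $e\in T$.

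From \eqref{eq:F} and Lemma \ref{lem:levels} we read off
\begin{equation}\label{eq:nu}
 \nu_r=\sum_e\eps_e-\sum_jb_j-\sum_e\lambda_ea_e+\frac{D-1}2\sum_{e\notin T}a_e
 =\rho_a+\sum_{e\in T}\eps_e-\sum_jb_j .
\end{equation}
Distinct rigid weights of one chamber have distinct $a$, so their exponents differ by a nonconstant function of $\lambda$. For real parameters the integrands are positive and decrease in $\delta$, so convergence is locally uniform. Theorem \ref{thm:general} now gives
\begin{equation}\label{eq:sum}
 I_G\sim\sum_{a\in\mathcal A}I_a ,
\end{equation}
where the formal series $I_a(\lambda,D)$ collects the contributions of $a$ from all chambers.

\begin{lem}\label{lem:steps}
The series $I_a$ is $\delta^{\rho_a}$ times a power series in $\delta^{2^{1-n}}$.
\end{lem}

\begin{proof}
The tree $T$ connects all $y$-windows, so it has at least as many edges of level $>y$ as there are gaps of level $>y$. Integrating over $y\ge0$ shows that $\nu_r-\rho_a\ge0$. By Theorem \ref{thm:depth}, this difference is a multiple of $2^{1-n}$.

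A rigid weight has $c\le0$, and at such a weight every deformation keeps $\max(c_e,0)=0$. So the rigid weights do not depend on the signs $\sigma_e$. Put $\kappa=\delta^{2^{-n}}$. All coordinates except the $z_e$ are rescaled by even powers of $\kappa$, and the $z_e$ by integer powers. Moreover, $F/\prod_e z_e$ depends on $z_e$ and $\sigma_e$ only through $\sigma_ez_e$, and is analytic in this variable. Thus $\delta^{-\nu_r}F(\delta^{-r}x,\delta)$ is a power series in $\kappa$, and $\kappa\mapsto-\kappa$ has the effect of changing some of the signs $\sigma_e$. The sum over all signs is even in $\kappa$.
\end{proof}

\paragraph{Cancellation between time orderings.}
A vector $a\in\mathcal A$ need not be a region, since a scale can be held fixed by the artificial boundary between two orderings. Integration by parts shows that such contributions add up to zero.

\begin{prop}\label{prop:cancel}
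If $a_e<\bar a_e$ for some $e\in T$, then $I_a=0$.
\end{prop}

\begin{proof}
Put $H=\psi^{-D/2}e^{-V}$. For any edge $e'$, the function $\alpha_{e'}\partial_{e'}H/H$ is a linear combination of expressions $\alpha^\beta\psi^{-j}$, with coefficients polynomial in $\delta$ and $D$. For fixed $\delta$, each of them is $\lesssim1+V$ by Lemma \ref{lem:ears}. In the domain of convergence we can therefore integrate by parts. This gives a linear relation between the integrals $I_G(\lambda+\beta,D+2j)$, which continues to all parameters. For generic $\lambda$, the exponents of different series in \eqref{eq:sum} are different modulo $\Q$. So the relation holds for each $I_a$ separately. Iterating it, we obtain for $\xi\in\R^E$ and $K\ge1$ the relation
\begin{equation}\label{eq:ibp}
 \int\big((-\partial_\xi)^K\alpha^{\lambda-1}\big)H\,\df\alpha=\int\alpha^{\lambda-1}\,Y_KH\,\df\alpha,\qquad Y_K=\frac{\partial_\xi^KH}{H}.
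\end{equation}
Here each side stands for the corresponding combination of the series $I_a(\lambda+\beta,D+2j)$.

The edge $e$ is massless or saturated. Orient all edges of the cut $Z_e\cup\{e\}$ in the same direction across it. If $e$ is massless, let $\xi$ be the unit vector at $e$. If $e$ is saturated, then so are the massive edges of $Z_e$, since they have positive level. In this case put $\xi_{e'}=1/f_{e'}$ on the massive edges of the cut, and $\xi_{e'}=0$ elsewhere.

Fix a chamber, a rigid weight $r$ belonging to $a$, and a point $x$. We evaluate everything at $\delta^{-r}x$ and claim that
\begin{equation}\label{eq:Y}
 Y_K=O(\Theta^{-K}),\qquad \Theta=\delta^{-\bar a_e}.
\end{equation}
We have $\alpha_{e'}\asymp\delta^{-a_{e'}}$ for all edges. Admissibility gives $V_+\le S=O(1)$ and $\delta V_-=O(1)$. The entries of a cycle $\gamma$ on the cut sum to zero, and $|\gamma_{e'}|\le\|\gamma\|\alpha_{e'}^{-1/2}$. Since $a_{e'}\ge\bar a_e$ on $Z_e$, every entry on the cut is $O(\|\gamma\|\Theta^{-1/2})$. Hence
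\[
 \Big|\sum_{e'}\xi_{e'}\gamma_{e'}^2\Big|\lesssim\frac{\|\gamma\|^2}{\Theta},\qquad
 \Big|\sum_{e'}\xi_{e'}f^-_{e'}\gamma_{e'}\Big|\lesssim\frac{\|\gamma\|}{\Theta^{1/2}},\qquad
 \Big|\sum_{e'}\xi_{e'}f_{e'}\gamma_{e'}\Big|\lesssim\frac{\|\gamma\|}{\Theta}.
\]
If $e$ is massless, the last two sums are in fact zero. If $e$ is saturated, the last sum is minus the sum of the $\gamma_{e'}$ over the massless edges of $Z_e$, and these have $a_{e'}/2\ge\bar a_e$.

Now replace $\alpha$ by $\alpha+\eta\xi$, where $\eta$ is complex and $|\eta|$ is at most a small constant times $\Theta$. The polynomial $\psi$ is the determinant of the quadratic form $\|\gamma\|^2$ on the cycle space, and $\|\pi g\|^2$ is the value of the inverse form on the functional $\gamma\mapsto\sum_{e'}\alpha_{e'}g_{e'}\gamma_{e'}$. By the first estimate, the quadratic form changes by a small relative amount. By the third, $V_+$ remains bounded, since the linear part of \eqref{eq:V} does not change for $g=f$. By the second, $\delta V_-$ remains bounded. Here we use that the linear part of $V_-$ is unchanged if $e$ is massless, and that $\Theta\le\delta^{-1}$ if $e$ is saturated. So $H(\alpha+\eta\xi)/H(\alpha)$ is holomorphic and bounded, and Cauchy's estimate gives \eqref{eq:Y}.

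The right side of \eqref{eq:ibp} is computed by expanding $Y_KF$ in each chamber. By \eqref{eq:Y} it is divisible by $\delta^{\rho_a+K\bar a_e}$. Suppose $I_a\ne0$, and let $\rho_a+\theta$ be the first exponent whose coefficient does not vanish identically. The left side is a combination of the series $I_a(\lambda-\beta,D)$, with $\beta\ge0$ supported on the cut and $|\beta|=K$. These start with the exponent $\rho_a+\theta+\langle\beta,a\rangle$. Since $a_{e'}>a_e$ on $Z_e$, the lowest exponent occurs only for $\beta$ concentrated on $e$, whose coefficient $(-\xi_e)^K(\lambda_e-1)\cdots(\lambda_e-K)$ is nonzero. Hence $\theta+Ka_e\ge K\bar a_e$ for all $K$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:cancel}, only regions contribute to \eqref{eq:sum}. By Lemma \ref{lem:steps}, their series have the stated form. This proves the formula as an asymptotic expansion.

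For convergence we use that the algebra generated by globally subanalytic functions, their logarithms and their complex powers is stable under parametric integration (\cite{CCRS}). Together with Puiseux's theorem, this has the following consequence. An absolutely convergent integral of a product of complex powers of positive semialgebraic functions of $(\alpha,\delta)$ is, for small $\delta>0$, a finite sum of convergent Puiseux series multiplied by factors $\delta^\mu\log^l\delta$.

Integrating out the overall scale writes $I_G$ as $\Gamma(\omega)$ times the projective integral of $\alpha^\lambda\psi^{\omega-D/2}(\psi V)^{-\omega}$. By Lemma \ref{lem:ears}, $\psi V$ is comparable to the sum of its monomials, and its Newton polytope is independent of $\delta>0$. The integration by parts of \cite{NP} and \cite{BFP} (see also \cite[Section 3]{Schultka}) therefore expresses $I_G$, for generic parameters, as a finite combination of absolutely convergent integrals of this shape, with coefficients polynomial in $\delta$. So $I_G$ is a finite sum of convergent series as above. These agree with \eqref{eq:sum} by uniqueness of asymptotic expansions.
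\end{proof}

\paragraph{Three or more particles.}
It remains to see that the additional modes are really present.

\begin{thm}\label{thm:sharp}
For every $n\ge1$ there is a two-point graph, whose massive edges form $n$ edge-disjoint lines of equal mass, with a region $a$ which uses all the modes \eqref{eq:modes} and for which $C_{a,0}$ does not vanish identically. In particular, the list \eqref{eq:BS} is incomplete for every $n\ge3$.
\end{thm}

\begin{proof}
Take vertices $u_i,u'_i$ for $0\le i\le n-1$ and $v_i$ for $0\le i\le n-2$, with $A=u_0$ and $B=u'_0$. For $i\le n-2$, layer $i$ consists of
\begin{itemize}
\item $n-1-i$ parallel massive edges $u_i\to u_{i+1}$, and equally many $u'_{i+1}\to u'_i$;
\item massive edges $u_i\to v_i$ and $v_i\to u'_i$;
\item massless edges from $v_i$ to $u_{i+1}$ and to $u'_{i+1}$.
\end{itemize}
Layer $n-1$ is a single massive edge $u_{n-1}\to u'_{n-1}$. Finally, add a massless edge $e_*$ from $A$ to $B$. All nonzero masses are $\frac12$, and $f$ follows the arrows. The graph has a single block, so it satisfies our convergence assumption.

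Put $a_e=2^{-i}$ on layer $i$, and $a_{e_*}=2$. The graph $G_{2^{-i}}$ is layer $i$ with $u_{i+1}$ and $u'_{i+1}$ identified. So for $i\le n-2$, layer $i$ carries loops of the modes $\mathrm p_i$ and $\mathrm s_{i+1}$, while $e_*$ carries a loop of mode $\mathrm s_0$.

By the proof of Lemma \ref{lem:steps}, an ordering can contribute to $C_{a,0}$ only if its $y$-windows are the components of the subgraph of edges of level $\le y$. This means that each of the sets
\[
 X_i=\{v_{i-1}\}\cup\{u_l,u'_l,v_l\mid l\ge i\},\qquad 1\le i\le n-1,
\]
is consecutive. All arrows must also point forwards in time, since the massive edges have positive level. Conversely, every ordering with these two properties has an admissible weight belonging to $a$, with $\nu_r=\rho_a$. By Lemma \ref{lem:coeff} we may sum over all of them without checking rigidity.

In the leading coefficient, layer $i$ sees $X_{i+1}$ as a single instant. Let $s_i,s'_i>0$ be the times from $u_i$ to $X_{i+1}$ and from $X_{i+1}$ to $u'_i$, and put $T_i=s_i+s'_i$. Let $T_{n-1}$ be the duration of the last layer. After summing over the orderings, the time $\theta_i$ from $u_{i+1}$ to $v_i$ runs over all of $\R$. On a massive edge we have $\alpha_e=t_e$, and the integral over $z_e$ leaves a constant times $t_e^{\lambda_e-1}$. The polynomial $\psi$ becomes the product of the polynomials of the $G_y$. For layer $i\le n-2$, with massless parameters $\alpha,\alpha'$ and $k=n-1-i$, this factor is
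\[
 (k+1)^2(s_is'_i)^k\Big(\alpha+\alpha'+\frac{\alpha\alpha'}{\varrho}\Big),\qquad \varrho=\frac{k+1}k\cdot\frac{s_is'_i}{T_i}.
\]

We show that the resulting positive integral converges for suitable parameters. Take $D=4$, and $\lambda_e=1$ on the last layer and on the massless edges of the other layers. Suppose that the layers after $i$ integrate to a constant times $\df T_{i+1}$, as is the case for $i=n-2$. The integral of
\[
 \exp\Big(-\frac{\theta_i^2}{4\alpha}-\frac{(T_{i+1}-\theta_i)^2}{4\alpha'}\Big)
\]
over $\theta_i$ and $T_{i+1}$ is a constant times $\sqrt{\alpha\alpha'}$. The massless edges of layer $i$ then give
\[
 \int_{\R_+^2}\Big(\alpha+\alpha'+\frac{\alpha\alpha'}\varrho\Big)^{-3/2}\df\alpha\,\df\alpha'=2\pi\sqrt\varrho .
\]
Choose a common index on the massive edges of layer $i$ such that the remaining measure is $(s_is'_i)^{-1/4}T_i^{-1/2}\df s_i\,\df s'_i$. At fixed $T_i$ this integrates to a constant times $\df T_i$, so the induction continues. In the end, $\lambda_{e_*}=\frac74$ gives a factor $T_0^{-1/2}$, and $e^{-\delta V_-}$ gives $e^{-nT_0/4}$. So the last integral converges too.

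By the description of $\varphi$ after \eqref{eq:chart}, convergence is an open condition on the exponents. The regularized integrals are therefore holomorphic near these parameters and equal to the ordinary ones. Hence $C_{a,0}$ is positive there, and $a$ is a region by Proposition \ref{prop:cancel}. Since the dependence of $\rho_a$ on $\lambda$ determines $a$, no other region can account for this term.
\end{proof}

\begin{remark}
For $n=3$, $D=4$ and all $\lambda_e=1$, the region constructed above has order $\rho_a=\frac{25}4$. At these parameters the modes \eqref{eq:BS} only give multiples of $\frac12$, that is, integer powers of the velocity.
\end{remark}

\end{document}
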